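\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\gen}{\mbox{\rm genus}}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}

\title[Splittings of bounded width]{Heegaard splittings of bounded width that require many stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that thin position does not control the number of stabilizations needed to make two Heegaard splittings equivalent. For each $\epsilon>0$ we construct closed 3-manifolds with genus $g$ splittings that remain inequivalent after $(1-\epsilon)g$ stabilizations, regardless of their orientations. Here $g$ is arbitrarily large, but the splittings untelescope into pieces whose genus depends only on $\epsilon$. The splittings differ by Dehn twists along a torus. They are distinguished by a winding number carried by the thin levels of every generalized Heegaard splitting of low enough genus.
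\end{abstract}

\maketitle

\section{Introduction.}

Any two Heegaard splittings of a closed, orientable 3-manifold have a common stabilization, by the theorem of Reidemeister \cite{reidemeister} and Singer \cite{singer}. The Stabilization Problem asks how many stabilizations are needed, and what this number depends on. Linear upper bounds in terms of the two genera were given by Rubinstein and Scharlemann \cite{rs} for non-Haken manifolds, and in a preprint of Johnson \cite{johnson11} in general.

The first lower bounds larger than one were found by Hass, Thompson, and Thurston \cite{htt}, by Bachman \cite{bachmanI}, \cite{bachman13}, and by Johnson \cite{johnson10}. In \cite{htt} a genus $g$ splitting needs $g$ stabilizations to become equivalent to itself with the opposite orientation. When orientations are ignored, the examples of \cite{bachman13}, \cite{johnson10} and \cite{takao} need about $g/2$ stabilizations. (A bound of $g-3$ was announced in the preliminary report \cite{prelim}.)

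All of these examples have one cause. The manifold contains a surface of large genus which every low genus splitting must sweep across, and to get from one splitting to the other one must at some moment carry two copies of it. Accordingly, the splittings are {\it wide}. Here the {\it width} of a splitting is the least $w$ such that it is an amalgamation of splittings of genus at most $w$, as in the thin position of Scharlemann and Thompson \cite{st}. In each family above, the lower bound on stabilizations is at most a fixed multiple of the width. This suggests that a splitting assembled from small pieces could be changed one piece at a time, at a cost depending only on the size of the pieces. We show that this is false.

\medskip

\noindent {\bf Theorem \ref{t:main}.} {\it For each $\epsilon>0$ there is a number $w$ with the following property. For infinitely many $g$ there is a closed, orientable, irreducible 3-manifold $M$, a genus $g$ Heegaard splitting $P$ of $M$, and a Dehn twist $\tau$ along a separating incompressible torus, such that:
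\begin{enumerate}
\item The width of $P$ is at most $w$.
\item If $k\ne l$, then every common stabilization of $\tau^k(P)$ and $\tau^l(P)$ has genus greater than $(2-\epsilon)g$, regardless of orientations.
\item The Heegaard genus of $M$ is at least $(1-\epsilon)g$.
\end{enumerate}}

\medskip

\noindent {\bf Corollary \ref{c:main}.} {\it No function of the widths of two Heegaard splittings of the same genus bounds the number of stabilizations needed to make them equivalent.}

\medskip

Thus splittings of bounded width can be, asymptotically, as far apart as those of \cite{htt}, even though they are homeomorphic and of nearly minimal genus. Derby-Talbot \cite{dt} gave upper bounds for the number of stabilizations needed to undo a Dehn twist, for splittings that are well positioned with respect to the torus. Two questions are not settled here. We do not know whether $g$ stabilizations always suffice for two splittings of genus $g$. We also do not know whether Corollary \ref{c:main} holds for hyperbolic manifolds, since our argument uses the torus in an essential way.

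The construction starts from an observation of Schultens and Weidmann \cite{sw}: when a splitting crosses a torus, the same handles can serve the pieces on both sides. We arrange $n$ pieces around each side of a torus. Each piece costs about $m$ handles, but two pieces on opposite sides can share this cost if they are swept out at the same time. In $P$ every piece has a partner, so the genus is about $mn$. To undo a twist, the pairing has to rotate once around the torus. We use Bachman's barrier surfaces to prescribe the order in which the pieces are swept out, and we choose this order so that a partly rotated pairing is almost entirely inconsistent with it. So at some moment almost nothing is shared, and the genus is about $2mn$.

In Sections \ref{s:GHS} and \ref{s:SOG} we recall the results we need about generalized Heegaard splittings and barrier surfaces. The manifolds and the splitting $P$ are built in Sections \ref{s:tangle} and \ref{s:manifolds}. Section \ref{s:thin} describes the thin levels of a low genus generalized splitting. In Section \ref{s:genus} we bound its genus in terms of the number of shared pieces, and in Section \ref{s:winding} we define the winding number. The theorem is proved in Section \ref{s:main}.

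\section{Generalized Heegaard splittings}
\label{s:GHS}

All 3-manifolds are compact and orientable. Our conventions follow \cite{gordon} and \cite{bachmanI}.

\begin{dfn}
A {\it generalized Heegaard splitting} (GHS) $H$ of a closed 3-manifold $M$ consists of disjoint, connected, transversally oriented surfaces, called {\it thin levels} and {\it thick levels}. We call the components of $M$ cut along the thin levels {\it slabs}. Each slab $S$ contains exactly one thick level, which is a Heegaard surface in $S$. It divides $\bdy S$ into a part $\bdy_-S$ below it and a part $\bdy_+S$ above it. Each thin level lies in $\bdy_+S$ for one slab $S$ and in $\bdy_-S'$ for another slab $S'$. It must be possible to assign real {\it heights} to the slabs so that, for each thin level, $S$ is lower than $S'$.
\end{dfn}

A GHS can be amalgamated to a Heegaard splitting, whose genus is denoted $\gen(H)$. A Heegaard splitting has {\it width} at most $w$ if it is the amalgamation of a GHS whose thick levels have genus at most $w$.

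For a slab $S$ with thick level $H_+$, let
\[t(S)=\tfrac12\bigl(\chi(\bdy_+S)-\chi(H_+)\bigr).\]
No thick level will be a sphere, so $t(S)\ge0$. The genus formula of \cite[Corollary 5.8]{bachmanI} can be written as
\begin{equation}
\label{e:genus}
\gen(H)=1+\sum_S t(S).
\end{equation}

\begin{lem}
\label{l:morse}
Let $\LL$ be a local system of $r$-dimensional vector spaces on a slab $S$. Then $\dim H_2(S,\bdy_-S;\LL)$ is at most $r\,t(S)$ if $\bdy_+S\neq\emptyset$, and at most $r(t(S)+1)$ otherwise.
\end{lem}

\begin{proof}
The thick level gives a handle decomposition of $S$ relative to $\bdy_-S$. The number of 2-handles is $t(S)$ in the first case and $t(S)+1$ in the second.
\end{proof}

\section{Sequences of GHSs and barrier surfaces}
\label{s:SOG}

We use the notions of {\it weak reduction} (which includes destabilization), {\it strongly irreducible} GHS, and {\it critical} GHS from \cite{gordon}. We need only the following two theorems of Bachman about them.

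\begin{thm}
\label{t:SOG}
Let $M$ be closed and irreducible.
\begin{enumerate}
\item The thin levels of a strongly irreducible or critical GHS $H$ are incompressible and have genus at most $\gen(H)$.
\item Every GHS can be weakly reduced to a strongly irreducible one. A weak reduction does not increase genus, and each incompressible thin level remains, up to isotopy, a thin level.
\item Let $H$ and $H'$ be strongly irreducible GHSs obtained by weak reductions from two Heegaard splittings that have a common stabilization of genus $r$. Then there is a sequence $H=H^0,H^1,\dots,H^u=H'$ of strongly irreducible or critical GHSs of genus at most $r$, such that of any two consecutive terms one is obtained from the other by weak reductions.
\end{enumerate}
\end{thm}

See \cite[Lemmas 4.6 and 8.9]{gordon}, and \cite[Lemmas 6.5, 7.3 and 7.4]{bachmanI} with their proofs. For (3), reduce the sequence of GHSs passing through the common stabilization to an irreducible one. Keep its maximal terms, which are critical, and weakly reduce each minimal term until it is strongly irreducible.

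\begin{thm}[{\cite[Section 7]{bachmanI}, \cite[Theorem 5.4]{bachman13}}]
\label{t:barrier}
Let $M_0$ be irreducible with incompressible boundary, and suppose no component is an $I$-bundle. Suppose the components of $\bdy M_0$ are matched in homeomorphic pairs, and fix $\gamma$. If the pairs are glued in succession by sufficiently complicated maps, then in the resulting manifold each gluing surface is isotopic to a thin level of every strongly irreducible or critical GHS of genus at most $\gamma$.
\end{thm}

We call these gluing surfaces {\it barrier surfaces}.

\section{A rigid tangle}
\label{s:tangle}

Fix positive integers $h,m,G,\gamma$ with $G\ge 2h+1$. Let $F$ be a closed surface of genus $G$, and let $\Theta$ be a surface of genus $h$ with one boundary circle. Take $F\times I$, $\Theta\times I$, and $m$ solid tori, each with a marked longitudinal annulus. Join these into a connected manifold $C$ by $m+1$ 1-handles, attached to $F\times\{1\}$, $\Theta\times\{1\}$, and the unmarked parts of the tori.

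Thus $C$ is the exterior of one vertical arc and $m$ trivial arcs in a compression body. Its boundary consists of $F\times\{0\}$, $\Theta\times\{0\}$, the annulus $\bdy\Theta\times I$, the marked annuli, and a surface $\Phi$ with $2m+1$ boundary circles. We write $C_-$ and $C_+$ for two copies of $C$, and $F_\pm$, $\Theta_\pm$ for their copies of $F\times\{0\}$ and $\Theta\times\{0\}$.

Let $Q_8\subset SL_2(\mathbb F_3)$ be the quaternion group. A homomorphism to $Q_8$ defines a self-dual local system of rank two. The central element $-1\in Q_8$ is a commutator.

\begin{pro}
\label{p:tangle}
There is a manifold $E=C_-\cup_\Phi C_+$ with the following properties.
\begin{enumerate}
\item The $2m+2$ annuli of $C_\pm$ form a single annulus $A$, so the components of $\bdy E$ are $F_-$, $F_+$, and $\Theta_-\cup A\cup\Theta_+$.
\item There is a homomorphism $\rho\colon\pi_1(E)\to Q_8$ sending the core of $A$ to $-1$, for which the intersection pairing on $H_2(E;\rho)\times H_1(E;\rho)$ has rank at least $2m$.
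\item $E$ is irreducible, and $F_\pm$ and $\Theta_\pm$ are incompressible.
\item Let $Q\subset E$ be a connected, two-sided, incompressible surface with $\chi(Q)\ge 2-2\gamma$, whose boundary (possibly empty) consists of cores of $A$. Then $Q$ is $\bdy$-parallel.
\end{enumerate}
\end{pro}

\begin{proof}
Double the compression body along its positive boundary, and tie $m$ small trefoils in the doubled vertical arc. The resulting arc has a bridge position with $m$ maxima and $m$ minima. So its exterior $E_0$ has the form $C_-\cup_\Phi C_+$ and satisfies (1).

We can write $E_0=E'\cup J$, glued along a meridional annulus, where $E'$ is the exterior of the unknotted arc and $J$ is the exterior of a sum of $m$ trefoils. Here $\pi_1(E')=\pi_1(F)*\pi_1(\Theta)$. Define $\rho$ to be trivial on $\pi_1(F)$, to send $\bdy\Theta$ to $-1$, and to send each meridian of $J$ to $-1$.

Meridional annuli are $\rho$-acyclic. Hence $H_1(E_0;\rho)=H_1(E';\rho)\oplus H_1(J;\rho)$, and $H_1(\bdy E_0;\rho)$ maps into the first summand. The double branched cover of the sum of trefoils has first homology $(\mathbb Z/3)^m$, so $\dim H_1(J;\rho)=2m$. Therefore the cokernel of $H_1(\bdy E_0;\rho)\to H_1(E_0;\rho)$ has dimension at least $2m$. By duality, this dimension is the rank of the pairing in (2).

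Now change the gluing by a homeomorphism of $\Phi$ that fixes $\bdy\Phi$, preserves $\rho$, and acts trivially on $H_1(\Phi;\rho)$. Such homeomorphisms form a subgroup of finite index in the mapping class group. By the Mayer--Vietoris sequence, they do not change the cokernel above. So (1) and (2) persist.

Call a curve in $\Phi$ {\it large} if it is neither trivial nor peripheral. Let $\DD_\pm$ be the set of large curves that bound disks in $C_\pm$. We claim that the closure of $\DD_\pm$ is not all of $\mathcal{PML}(\Phi)$. Let $\Delta$ be a system of $m+2$ disks cutting $C$ into a ball, $F\times I$, $\Theta\times I$, and the solid tori. Let $\Pi$ be the part of $\Phi$ lying in the ball. By an outermost arc argument, a curve of $\DD_\pm$ either misses $\bdy\Delta$ or contains an essential arc of $\Pi$ with both ends on one circle. Choose a maximal system of disjoint arcs in $\Pi$, each joining two different circles. The laminations that give positive weight to all of these arcs form a nonempty open set, which contains no curve of $\DD_\pm$. This proves the claim.

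The fixed point pairs of pseudo-Anosov maps are dense in $\mathcal{PML}\times\mathcal{PML}$. So there is a pseudo-Anosov map $\psi$ whose fixed points avoid the closures of $\DD_-$ and $\DD_+$, respectively. By the argument of Kobayashi and Hempel \cite[Theorem 2.7]{hempel}, the distance from $\DD_-$ to $\psi^k(\DD_+)$ in the curve complex tends to infinity. (Compare \cite{bty}.) Reglue by a power of $\psi$ that lies in the subgroup above and makes this distance greater than $2\gamma+2$. Let $E$ be the result.

We prove (4) by the argument of Hartshorn \cite{hartshorn} and Bachman--Schleimer \cite{bs}. Sweep out $E$ by copies $\Phi_t$ of $\Phi$, $t\in[-1,1]$, where $\Phi_{\pm1}$ cuts off a thin neighborhood of a spine of $C_\pm$. Slide $\bdy Q$ along $A$ until it lies below $\Phi_{-1}$, and put $Q$ in general position.

Suppose some regular level $Q\cap\Phi_t$ contains no large curve. After an isotopy it consists of peripheral curves. The parts of $Q$ in $C_\pm$ can then be made disjoint from $\Delta$. So $Q$ can be isotoped into a collar of $\bdy E$, and is $\bdy$-parallel \cite{waldhausen}.

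Suppose instead that every regular level contains a large curve. Then $Q\cap\Phi_{\pm1}$ contains a curve of $\DD_\pm$. Peripheral curves are nontrivial in $E$, by (2). Hence, if a level contains a large curve that is trivial in $Q$, an innermost such curve lies in $\DD_-$ or $\DD_+$. Consider the levels after the last one containing a curve of $\DD_-$, and before the next one containing a curve of $\DD_+$. In this range, curves that are nontrivial in $\Phi_t$ are nontrivial in $Q$. The set of isotopy classes of large curves changes only at saddles whose three curves are all nontrivial, and there are at most $|\chi(Q)|$ of these. The curves just before and just after a saddle can be made disjoint. So the distance from $\DD_-$ to $\DD_+$ is at most $|\chi(Q)|+2\le 2\gamma$, a contradiction.

The same argument applies to a sphere, or to a disk with boundary in $F_\pm$ or $\Theta_\pm$. It shows that such a surface can be isotoped into $C_-$ or $C_+$, where it is inessential. This gives (3).
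\end{proof}

\section{The manifolds}
\label{s:manifolds}

Fix integers $K,B\ge2$. Put $b=B^K$, let $n$ be a multiple of $Kb$, and set $\gamma=2mn$.

\begin{dfn}
Divide the {\it positions} $1,\dots,n$ into $K$ consecutive {\it segments} of equal length. Divide the $a$th segment into consecutive {\it cells} of length $B^a$. Let $\sigma$ be the permutation of the positions that reverses the order of each cell.
\end{dfn}

Thus for $i<i'$ we have $\sigma(i)>\sigma(i')$ exactly when $i$ and $i'$ lie in the same cell.

Let $\Sigma$ be an annulus with boundary circles $\bdy_E$ and $\bdy_Y$, and let $Z=\Sigma\times S^1$. We choose disjoint arcs in $\bdy\Sigma$, called {\it sites}. Each position $i$ has one site on $\bdy_E$ and $2m+3$ consecutive sites on $\bdy_Y$. The positions occur in the same cyclic order on both circles.

Let $\Psi$ be a surface of genus $G$ with $2m+1$ boundary circles. For each $i$ we attach the following {\it pages} to $Z$, along the annuli $(\text{site})\times S^1$, keeping the result orientable.
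\begin{enumerate}
\item To the site on $\bdy_E$ attach a copy $E_i$ of $E$ along $A$, with $\Theta_-$ on the left.
\item To each of the first and last sites on $\bdy_Y$ attach a copy of $\Theta\times I$, along $\bdy\Theta\times I$.
\item To the remaining $2m+1$ sites attach one copy $Y_i$ of $\Psi\times I$, along $\bdy\Psi\times I$. The $I$-coordinate increases from left to right on the first of these sites, and its direction alternates from each site to the next.
\end{enumerate}
Call the resulting manifold $N$. Its boundary consists of:
\begin{itemize}
\item the copies $F_i^\pm$ of $F_\pm$ in $E_i$, of genus $G$;
\item surfaces $Y_i^-\supset\Psi\times\{0\}$ and $Y_i^+\supset\Psi\times\{1\}$, each of genus $G+m+h$;
\item $2n$ surfaces of genus $2h$, lying between consecutive positions.
\end{itemize}

The attaching annuli are incompressible, so $N$ is irreducible. The two ends of a spanning arc of an attaching annulus lie in different components of the intersection of $\bdy N$ with $Z$, and likewise with the page. So an outermost arc argument shows that $\bdy N$ is incompressible.

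For each $k\ge2$ fix an irreducible manifold, not an $I$-bundle, whose boundary is a connected incompressible surface of genus $k$. We call these {\it caps}. Whenever $\sigma(i')=\sigma(i)+1$, glue $F_i^+$ to $F_{i'}^-$ and $Y_i^+$ to $Y_{i'}^-$. Glue a cap to each remaining boundary component. Choose all of these maps as in Theorem \ref{t:barrier}, and let $M$ be the result. It is closed and irreducible.

The core of $\Sigma$, times $S^1$, is a separating incompressible torus in $M$. Let $\tau$ be the product of a Dehn twist of $\Sigma$ with the identity of $S^1$, extended by the identity to $M$.

\begin{lem}
\label{l:upper}
There are constants $c=c(h)$, $c'=c'(h,m,G)$ and $w=w(h,m,G)$ such that $M$ has a Heegaard splitting $P$ of width at most $w$ and genus $g$, where
\[mn\le g\le (m+c)n+c'.\]
\end{lem}

\begin{proof}
Let $D_i$ be the closed surface of genus $2h$ made from a parallel copy of $\Theta_-$ in $E_i$, a vertical annulus over a radial arc of $\Sigma$, and a level of the first page $\Theta\times I$ at position $i$. Define $D_i'$ in the same way, using $\Theta_+$ and the last page. These surfaces cut $N$ into pieces $S_i$, containing $Y_i$ and most of $E_i$, and pieces $\Gamma_i$ between $D_i'$ and $D_{i+1}$. The homeomorphism type of $\Gamma_i$ depends only on $h$. Put
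\[\bdy_-S_i=F_i^-\cup Y_i^-\cup D_i,\qquad \bdy_+S_i=F_i^+\cup Y_i^+\cup D_i'.\]

Join $\Phi\subset E_i$ to $\Psi\times\{\frac12\}\subset Y_i$ by $2m+1$ parallel vertical annuli. The resulting closed surface cuts $S_i$ into a lower and an upper half. In the lower half, cut the $m+1$ 1-handles of $C_-$. The $m$ solid tori are now attached along longitudinal annuli, and can be ignored. What remains is a collar of $F_i^-$, together with collars of $Y_i^-$ and $D_i$ glued along a copy of $\Theta$. So the lower half is built on $\bdy_-S_i$ from $m+2$ 1-handles and $2h$ 2-handles. The upper half is built on $\bdy_+S_i$ in the same way. Attaching the 1-handles first gives a Heegaard splitting of $S_i$ with $t(S_i)=m+2h+2$.

Replace each $D_i'$ by two parallel copies. Give the product between them the splitting of genus $4h$ that has both copies below it. Give each $\Gamma_i$, and the two caps that precede the first $S_i$ in the order $\sigma$, fixed splittings that have the entire boundary above them. Give the other caps fixed splittings that have the boundary below them.

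These splittings form a GHS. The $\Gamma_i$ and the two initial caps are lowest, the $S_i$ come next in the order $\sigma$, and the remaining slabs are highest. Let $P$ be the amalgamation. The genera of the thick levels depend only on $h$, $m$ and $G$, and the bounds on $g$ follow from (\ref{e:genus}).
\end{proof}

\section{Thin levels}
\label{s:thin}

Call a GHS of $M$ {\it admissible} if it is strongly irreducible or critical and has genus at most $\gamma$. Let $H$ be admissible. By Theorem \ref{t:barrier} we may assume that every barrier surface is a thin level. Each other thin level then lies in a cap or in $N$.

Isotope the thin levels in $N$ to meet the attaching annuli minimally. They meet each product page in horizontal surfaces, and they meet $Z$ in vertical annuli and tori \cite{waldhausen}. By Proposition \ref{p:tangle}(4), they meet $E_i$ in surfaces parallel to $F_\pm$, to $\Theta_\pm$, or to $\Theta_-\cup A\cup\Theta_+$. Push each surface of the last kind across $A$, so that it becomes a copy of $\Theta_-$, a copy of $\Theta_+$, and a vertical annulus. We say that the thin levels are now in {\it normal position}.

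\begin{dfn}
The thin levels in the interior of $N$ meet $Z$ in $\Lambda\times S^1$, where $\Lambda\subset\Sigma$ is a 1-manifold with its endpoints in the sites. A {\it region} is a component of $\Sigma$ cut along $\Lambda$. An arc in $\Sigma$ is {\it spanning} if it joins $\bdy_E$ to $\bdy_Y$.

The thin levels cut the pages into {\it layers}. Each $E_i$ has one layer homeomorphic to $E$, its {\it core}. Every other layer is a product over $\Theta$, $\Psi$ or $F$. The layers over $\Theta$ are {\it small}, and all others, including the cores, are {\it big}. The two {\it faces} of a product layer are its horizontal boundary components. The faces of a core are its copies of $F_\pm$. A layer in a slab $S$ is {\it turned} if both faces lie in $\bdy_-S$ or both lie in $\bdy_+S$.
\end{dfn}

\begin{lem}
\label{l:turned}
At most $2\gamma/G$ big layers are turned, and at most $2\gamma/h$ small layers are turned.
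\end{lem}

\begin{proof}
Consider the layers of a slab $S$ that have both faces in $\bdy_-S$. A product layer over a surface of genus $k$ contains $2k$ vertical annuli over a symplectic basis. For a core, the kernel of $H_1(\bdy E;\mathbb Q)\to H_1(E;\mathbb Q)$ has dimension $2G+2h$, so it meets $H_1(F_-\cup F_+;\mathbb Q)$ in dimension at least $2G-2h$.

Thus each big layer gives at least $G+1$ classes in $H_2(S,\bdy_-S;\mathbb Q)$, and each small layer gives at least $h+1$. All of these classes are independent, because their boundaries are independent in $H_1(\bdy_-S;\mathbb Q)$. By Lemma \ref{l:morse}, $t(S)$ is at least $G$ times the number of these big layers plus $h$ times the number of these small layers. Sum over $S$ using (\ref{e:genus}). Then reverse the orientation of $H$ and repeat.
\end{proof}

The next lemma says that the spanning arcs do not depend on the choice of normal position.

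\begin{lem}
\label{l:unique}
The set of spanning arcs that a thin level contributes to $\Lambda$ depends only on the isotopy class of that thin level in $M$. Here arcs are considered up to isotopy with their endpoints in the sites.
\end{lem}

\begin{proof}
Incompressible surfaces in $N$ that are isotopic in $M$ are either isotopic in $N$ or both $\bdy$-parallel in $N$ \cite{waldhausen}. Each component of $\bdy N$ has a parallel copy in normal position with no spanning arcs. So it suffices to consider isotopy in $N$.

Let $\pi_1(N)$ act on the Bass--Serre tree dual to the attaching annuli. A surface $Q$ homotopic into a page has a group that fixes a vertex. Otherwise no arc of $Q$ in $\Sigma$ is parallel into a site. In that case distinct boundary lines of a lifted piece of $Q$ lie in distinct lifted annuli. So the graph dual to the pieces of a lift of $Q$ embeds in the tree. It has no vertex of valence one, so it is the minimal subtree invariant under $\pi_1(Q)$.

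Each arc of $Q$ corresponds to a vertex of this subtree that represents $Z$. The two edges at that vertex are the lifted sites containing the ends of the arc, and they determine its isotopy class. Thus the arcs are determined by the conjugacy class of $\pi_1(Q)$. The same argument shows that if $\pi_1(Q)$ fixes a vertex, then $Q$ has no spanning arcs.
\end{proof}

\section{Lower bounds on genus}
\label{s:genus}

\begin{dfn}
Let $H$ be admissible and in normal position. Form a bipartite graph whose vertices are the pages $E_i$ and $Y_j$. Join $E_i$ to $Y_j$ if some region is adjacent both to the core of $E_i$ and to a layer of $Y_j$. Let $\nu$ be the size of a largest matching in this graph.
\end{dfn}

\begin{pro}
\label{p:genus}
\[\gen(H)\ge(m-1)(2n-\nu)-\frac n2-\frac{(2m+1)\gamma}{G}-\frac{\gamma}{h}-3.\]
\end{pro}

\begin{proof}
By K\"onig's theorem there is a set $\UU$ of $2n-\nu$ vertices, no two of which are joined by an edge. Suppose it contains $x$ of the pages $E_i$ and $y$ of the pages $Y_j$. Call a region {\it odd} if it is adjacent to the core of some $E_i\in\UU$, and {\it active} if it is adjacent to a layer of some $Y_j\in\UU$. No region is both.

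Let $S$ be a slab in $N$. We define a homomorphism $\pi_1(S)\to Q_8$. For a region $R$ with $R\times S^1\subset S$, let it be trivial on $\pi_1(R)$, and send the fiber to $-1$ if $R$ is odd and to $1$ otherwise. On a core use $\rho$ if the adjacent region is odd, and the trivial homomorphism if not. Every other layer is a product over a surface of positive genus. Since $-1$ is a commutator, any choice of values $\pm1$ on its boundary circles extends over it. The attaching annuli map into the center of $Q_8$, so these choices fit together. Let $\LL$ be the resulting local system on $S$.

The boundary of a region $R$ consists of closed curves of $\Lambda$ and of circles in which subarcs of sites alternate with {\it level arcs}. A level arc is an arc of $\Lambda$ or a component of the complement of the sites in $\bdy\Sigma$. It is {\it lower} or {\it upper} according to whether it lies in $\bdy_-S$ or $\bdy_+S$. Let $\beta(R)$ be the rank, over $\mathbb F_3$, of the intersection pairing between arcs in $R$ with ends on lower level arcs and arcs in $R$ with ends on upper level arcs.

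If $R$ is active, then $\LL$ is trivial on $R\times S^1$. Arcs of the first kind, times $S^1$, give classes in $H_2(S,\bdy_-S;\LL)$. Arcs of the second kind give classes in $H_1(S,\bdy_+S;\LL)$. These classes pair with rank $2\beta(R)$. The core of each $E_i\in\UU$ contains cycles that pair with rank at least $2m$, by Proposition \ref{p:tangle}(2). Cycles coming from different regions or cores are disjoint. So if $S$ contains $x_S$ such cores, then
\[\dim H_2(S,\bdy_-S;\LL)\ge 2m\,x_S+2\sum_R\beta(R),\]
where the sum is over the active regions in $S$. If $\bdy_+S=\emptyset$, then each $\beta(R)$ is zero. In either case Lemma \ref{l:morse} gives $t(S)\ge(m-1)x_S+\sum_R\beta(R)$. Hence
\begin{equation}
\label{e:sum}
\gen(H)\ge1+(m-1)x+\sum_{R\ \mathrm{active}}\beta(R).
\end{equation}

It remains to estimate the last sum. Let $a(R)$ be the number of level arcs in $\bdy R$. Let $d(R)$ be the number of subarcs of sites in $\bdy R$ whose two neighboring level arcs are both lower or both upper. Such a subarc belongs to a core or to a turned layer. So by Lemma \ref{l:turned},
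\[d:=\sum_R d(R)\le n+(2m+1)\frac{2\gamma}{G}+\frac{2\gamma}{h}.\]

Going around $\bdy R$, the level arcs change between lower and upper $a(R)-d(R)$ times. A boundary circle with $e$ changes contributes at least $e/2-1$ to $\beta(R)$, as one sees from arcs running parallel to that circle. Each region is a disk or an annulus, and at most two annular regions meet $\bdy\Sigma$. Therefore
\begin{equation}
\label{e:beta}
\sum_{R\ \mathrm{active}}\beta(R)\ge\sum_{R\ \mathrm{active}}\Bigl(\frac{a(R)}2-\chi(R)\Bigr)-\frac d2-4.
\end{equation}

Let $U\subset\Sigma$ be the union of the active regions, and let $\iota$ be the number of arcs of $\Lambda$ with active regions on both sides. Then $\chi(U)=\sum\chi(R)-\iota$. For each $Y_j\in\UU$, the $2m$ arcs of $\bdy\Sigma$ between its consecutive sites are level arcs of active regions. So $\sum a(R)\ge2\iota+2my$.

The interval of $\bdy\Sigma$ spanned by the sites of each $Y_j\in\UU$ lies in $U$, and every active region meets one of these intervals. Hence $U$ has at most $y$ components, and $\chi(U)\le y$. It follows that the sum on the right of (\ref{e:beta}) is at least $my-\chi(U)\ge(m-1)y$. Substituting into (\ref{e:sum}) completes the proof.
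\end{proof}

\section{Winding numbers}
\label{s:winding}

In the universal cover of $\Sigma$ we index positions and segments by integers. The generating deck transformation adds $n$ to positions and $K$ to segments.

\begin{dfn}
A spanning arc of $\Lambda$ is {\it aligned}, of {\it type} $a\in\{1,\dots,K\}$, if both of its ends lie on sites whose positions are in the $a$th segment. It then has a lift running from segment $a$ on $\bdy_E$ to segment $a+K\omega$ on $\bdy_Y$. We call the integer $\omega$ its {\it winding number}.
\end{dfn}

\begin{lem}
\label{l:same}
If $\Lambda$ has aligned arcs of two different types, then all of its aligned arcs have the same winding number.
\end{lem}

\begin{proof}
Take aligned arcs of types $a<a'$, with winding numbers $\omega$ and $\omega'$. Since they are disjoint,
\[a+K\omega\le a'+K\omega'\le a+K\omega+K.\]
As $0<a'-a<K$, this forces $\omega=\omega'$. Two arcs of the same type can each be compared with an arc of another type.
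\end{proof}

We now show that a large matching produces such arcs. This is where the permutation $\sigma$ is used.

\begin{pro}
\label{p:aligned}
Let $H$ be admissible and in normal position, and suppose
\[\nu>\frac nK+\frac{6n}B+8Bb\Bigl(\frac{2\gamma}G+2K\Bigr).\]
Then $\Lambda$ has aligned arcs of at least two types.
\end{pro}

\begin{proof}
Take a matching of size $\nu$, and for each of its edges choose a region realizing it. A region that meets both circles of $\bdy\Sigma$ is either an annulus or a disk lying between two consecutive spanning arcs. So after re-pairing the pages assigned to each region, we can realize the matching by disjoint spanning arcs in the complement of $\Lambda$.

List the lifts of these arcs in order as $\alpha_r$, $r\in\mathbb Z$. The arc $\alpha_r$ runs from the core at position $i_r$ to a layer of the page $Y$ at position $j_r$. Both sequences are strictly increasing, with $i_{r+\nu}=i_r+n$ and $j_{r+\nu}=j_r+n$. The core and the layer joined by $\alpha_r$ lie in the same slab. Let $z_r$ be its height.

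The big layers of the pages $E_i$ form a row, in which the pages occur in the order $\sigma$ and consecutive layers share a face lying in a thin level. Along any part of this row that has no turned layer, the heights of the slabs are strictly monotone. The same holds for the row formed by the layers of the pages $Y_j$.

Call a position {\it broken} if it is the first or last in its segment, or if one of its pages contains a turned big layer. By Lemma \ref{l:turned}, at most $2\gamma/G+2K$ positions in each period are broken. Call $r$ {\it good} if
\[i_{r+3b}-i_r\le Bb,\qquad j_{r+3b}-j_r\le Bb,\]
and no broken position is within $(B+1)b$ of $i_r$ or of $j_r$.

The sum of $i_{r+3b}-i_r$ over a period is $3bn$, and likewise for $j$. So the displayed conditions fail for at most $6n/B$ values of $r$ in each period. The last condition fails for at most $8Bb(2\gamma/G+2K)$ values. Hence more than $n/K$ values of $r$ in each period are good. The corresponding positions $i_r$ must therefore lie in at least two different segments modulo $K$.

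Fix a good $r$, and let $u$ and $v$ range over $r,\dots,r+3b$. The cells containing the positions $i_u$, and the cells between them, lie in one segment, say of type $a$, and contain no broken position. These cells form an interval that is preserved by $\sigma$. So $z_u$ is a strictly monotone function of $\sigma(i_u)$. Similarly, the $j_u$ lie in one segment, of some type $a'$, and $z_u$ is a strictly monotone function of $\sigma(j_u)$.

Cells have length at most $b$, so $\sigma(i_r)<\sigma(i_{r+3b})$ and $\sigma(j_r)<\sigma(j_{r+3b})$. Thus the two monotone functions have the same direction, and
\[\sigma(i_u)<\sigma(i_v)\iff\sigma(j_u)<\sigma(j_v).\]
By the definition of $\sigma$, this means that $i_u$ and $i_v$ lie in the same cell exactly when $j_u$ and $j_v$ do.

Suppose $a>a'$. Then a cell of length $B^a$ contains at most $B^{a-1}$ of the positions $i_u$. So these positions meet at least $3b/B^{a-1}$ cells, and
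\[i_{r+3b}-i_r\ge\Bigl(\frac{3b}{B^{a-1}}-2\Bigr)B^a\ge3Bb-2b>Bb.\]
This contradicts the choice of $r$. By symmetry $a<a'$ is impossible as well, so $a=a'$.

Finally, $z_r\ne z_{r+1}$, so $\alpha_r$ and $\alpha_{r+1}$ lie in different regions. Hence a lift of a spanning arc of $\Lambda$ lies between them. Its ends have positions in $[i_r,i_{r+1}]$ and $[j_r,j_{r+1}]$, so it is aligned of type $a$. We have seen that at least two values of $a$ occur.
\end{proof}

\section{Lower bounds on stabilizations.}
\label{s:main}

\begin{thm}
\label{t:main}
For each $\epsilon>0$ there is a number $w$ with the following property. For infinitely many $g$ there is a closed, orientable, irreducible 3-manifold $M$, a genus $g$ Heegaard splitting $P$ of $M$, and a Dehn twist $\tau$ along a separating incompressible torus, such that:
\begin{enumerate}
\item The width of $P$ is at most $w$.
\item If $k\ne l$, then every common stabilization of $\tau^k(P)$ and $\tau^l(P)$ has genus greater than $(2-\epsilon)g$, regardless of orientations.
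\item The Heegaard genus of $M$ is at least $(1-\epsilon)g$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $\epsilon<1$, and put $\delta=\epsilon/6$. Choose the integer parameters in the following order:
\[h\ge\frac2\delta,\qquad m\ge\frac{6+2c(h)}\delta,\qquad K>\frac4\delta,\qquad B\ge\frac{24}\delta,\]
\[G\ge\max\Bigl\{2h+1,\ \frac{128Bbm}\delta\Bigr\},\]
where $b=B^K$. These choices fix the constants $w$ and $c'$ of Lemma \ref{l:upper}. Now let $n$ be any multiple of $Kb$ with $n\ge64BbK/\delta$ and $n\ge2c'/\delta$. Let $M$, $P$ and $\tau$ be as in Section \ref{s:manifolds}. Then (1) holds, and
\[mn\le g\le(1+\delta)mn.\]
In particular, infinitely many values of $g$ occur.

Recall that $\gamma=2mn$. With our choices, Proposition \ref{p:genus} says that every admissible GHS $H$ satisfies
\begin{equation}
\label{e:final}
\gen(H)\ge m(2n-\nu)-3\delta mn.
\end{equation}
Apply this to a strongly irreducible GHS obtained from a splitting of minimal genus. Since $\nu\le n$, the Heegaard genus of $M$ is at least $(1-3\delta)mn\ge(1-4\delta)g$. This proves (3).

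Next let $H$ be admissible, with $\gen(H)\le(2-4\delta)mn$. Then (\ref{e:final}) gives $\nu\ge\delta n$. Each of the four terms
\[\frac nK,\qquad\frac{6n}B,\qquad\frac{16Bb\gamma}{G},\qquad16BbK\]
is at most $\delta n/4$, and the first is strictly smaller. So Proposition \ref{p:aligned} applies. By Lemma \ref{l:same}, $H$ has aligned arcs, and they all have the same winding number. Denote this number by $\omega(H)$. By Lemma \ref{l:unique} it depends only on the isotopy classes of the thin levels. In particular, it does not depend on the orientation of $H$.

Suppose $H$ and $H'$ are two such GHSs, and $H'$ is obtained from $H$ by weak reductions. Some thin level of $H$ has an aligned arc. By Theorem \ref{t:SOG}, this thin level is isotopic to a thin level of $H'$. So Lemma \ref{l:unique} gives $\omega(H)=\omega(H')$.

Now let $H$ be a strongly irreducible GHS obtained from $P$ by weak reductions. Its genus is at most $(1+\delta)mn\le(2-4\delta)mn$, so $\omega(H)$ is defined. The GHS $\tau^k(H)$ is obtained in the same way from $\tau^k(P)$. Choosing the direction of the twist suitably, we have
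\[\omega(\tau^k(H))=\omega(H)+k.\]

Suppose that $\tau^k(P)$ and $\tau^l(P)$, with some choice of orientations, have a common stabilization of genus at most $(2-4\delta)mn$. Theorem \ref{t:SOG}(3) gives a sequence of admissible GHSs from $\tau^k(H)$ to $\tau^l(H)$, each of genus at most $(2-4\delta)mn$. The number $\omega$ is constant along this sequence, so $k=l$. Hence for $k\neq l$ every common stabilization has genus greater than
\[(2-4\delta)mn\ge\frac{2-4\delta}{1+\delta}\,g\ge(2-6\delta)g=(2-\epsilon)g.\qedhere\]
\end{proof}

\begin{cor}
\label{c:main}
No function of the widths of two Heegaard splittings of the same genus bounds the number of stabilizations needed to make them equivalent.
\end{cor}

\begin{proof}
Take $\epsilon=\frac12$ in Theorem \ref{t:main}. The splittings $P$ and $\tau(P)$ have width at most $w$, and they need more than $g/2$ stabilizations, where $g$ is arbitrarily large.
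\end{proof}

\begin{rem}
One could measure width more strictly, as the largest total genus of a level set of a Morse function inducing the splitting. The theorem holds for this measure too. In Lemma \ref{l:upper}, sweep out the slabs one at a time. Take the $S_i$ in the order $\sigma$, take each $\Gamma_i$ as late as possible, and take each of the highest slabs as early as possible. A level set then consists of at most one level surface of a slab, at most two barrier surfaces of genus $G$ or $G+m+h$, and a number of genus $2h$ surfaces that is bounded in terms of $b$. None of these quantities depends on $n$.
\end{rem}

\end{document}
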